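\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tO}{\tilde O}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Rot}{\mathrm{Rot}}

\title{Massively Parallel Algorithms for the Stochastic Block Model\\ Beyond Power Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact recovery in the Stochastic Block Model (SBM) with $k$ clusters of size $n$ and edge probabilities $p>q$, in the Massively Parallel Computation (MPC) model with $s=\Omega(\log n)$ words per machine. Li, Peng and Zhu [ESA'23] solve the problem in $O(kr\log_s n)$ rounds and $\tO(m)$ total space, where $m$ is the number of edges, provided that $\frac{p-q}{\sqrt p}\ge \Omega(k^{\frac12}n^{-\frac12+\frac1{2(r-1)}}\log^7 (kn))$.

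We remove the factor $k$ from the rounds and the logarithms from the condition, down to the sharp information-theoretic threshold. We then break the linear dependence on $r$. Under the $j$-th of a sequence of Kesten--Stigum type conditions, $O(jr^{1/j}\log_s n)$ rounds and $\tO(m)$ total space suffice. For fixed $k$ and $q/p$ bounded away from $1$, this is $r^{o(1)}\log_s n$ rounds as $r$ grows, and $m^{1+o(1)}$ total space brings the count down to $O(\log r+\log_s n)$. A worst-case to average-case reduction shows that, under the one-versus-two-cycles conjecture, $o(\log r)$ rounds are impossible in this regime for $s\le n^{\delta}$, $\delta<1$. In particular, at logarithmic degree the round complexity of exact recovery with $s=n^\delta$ is $\Theta(\log\log n)$ under the conjecture.
\end{abstract}

\section{Introduction}

The \emph{stochastic block model (SBM)} is the standard test case for graph clustering. In SBM$(n,p,q,k)$, a set $V$ of $N=kn$ vertices is split uniformly at random into hidden \emph{clusters} $V_1,\dots,V_k$ of size $n$, with $k\ge2$. Each pair of vertices independently becomes an edge, with probability $p$ inside a cluster and $q$ across clusters, where $0<q<p$. \emph{Exact recovery} asks for the hidden partition, given the resulting graph $G$.

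For graphs too large for one machine, the usual setting is the \emph{massively parallel computation (MPC)} model. The $m$ edges are spread over machines with $s$ words of memory each. The machines exchange messages in rounds, and the costs are the number of rounds and the total space. The \emph{sublinear space} model has $s=n^\delta$ for a constant $\delta\in(0,1)$. The \emph{$s$-space} model assumes only $s=\Omega(\log n)$.

Cohen-Addad, Mallmann-Trenn and Saulpic~\cite{CMS} obtained constant-round algorithms in the sublinear space model for constant $k$ and $\frac{p-q}{\sqrt p}\ge n^{-1/4+\Omega(1)}$. Li, Peng and Zhu~\cite{LPZ} cover a much wider range, in the $s$-space model. Their main theorem assumes $p\le 3/4$ and
\begin{equation}\label{eq:lpz}
\frac{p-q}{\sqrt p}\ge\Omega\Big(k^{\frac12}n^{-\frac12+\frac1{2(r-1)}}\log^7(kn)\Big)
\end{equation}
for an integer $3\le r\le O(\log n)$. It gives $O(kr\log_s n)$ rounds with $\tO(m)$ total space, and a variant gives $O(r\log_s n)$ rounds with $\tO(km)$ total space. We know of no later improvement. The factor $r$ counts the steps of a power iteration, each of which waits for the previous one. This leads to the question we address: \emph{can the clusters be found in far fewer than $r$ rounds with about linear total space, and how many rounds are necessary?}

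\subsection{Our Results}

Logarithms are natural, and $\tO$ hides factors polylogarithmic in $n$. Define
\[
d=n(p+(k-1)q),\qquad \theta=\frac{n(p-q)}{d},\qquad \Lambda=d\theta^2,\qquad r=1+\frac{\log n}{\log\Lambda}.
\]
Here $d$ is essentially the expected degree, $\theta$ is the correlation between the labels at the two ends of an edge, and $\Lambda$ is the Kesten--Stigum signal-to-noise ratio. Let $\cI=-2\log\big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\big)$. Our algorithms assume
\begin{equation}\label{eq:cond}
p\le\frac34,\qquad \frac{p-q}{\sqrt p}\ge C_0\sqrt{\frac kn},\qquad n\cI\ge(1+\varepsilon)\log n,
\end{equation}
where $\varepsilon>0$ is any constant and $C_0$ is a large constant depending only on $\varepsilon$. They are given $n,p,q,k$. An algorithm \emph{recovers the clusters} if it outputs the hidden partition with probability $1-O(n^{-1}+n^{-\varepsilon/2})$.

For $q=\Theta(p)$, the middle inequality in~\eqref{eq:cond} is the Kesten--Stigum condition $\Lambda>1$ up to a constant. The last inequality is the information-theoretic threshold. In the \emph{logarithmic regime}, where $p=a_1\frac{\log n}{n}$ and $q=a_2\frac{\log n}{n}$ with $a_1,a_2,k$ fixed, \eqref{eq:cond} holds for some $\varepsilon$ whenever $\sqrt{a_1}-\sqrt{a_2}>1$, and exact recovery is impossible if $\sqrt{a_1}-\sqrt{a_2}<1$~\cite{ABH,MNS,AS}.

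Condition~\eqref{eq:lpz} implies~\eqref{eq:cond} with $\varepsilon=2$. Since $\Lambda\ge n(p-q)^2/(kp)$, our $r$ is at most the $r$ of~\eqref{eq:lpz}. So the first theorem improves both bounds of~\cite{LPZ} on their whole range.

\begin{theorem}\label{thm:general}
Under~\eqref{eq:cond}, the clusters can be recovered in the $s$-space MPC model in $O(r\log_s n)$ rounds with $\tO(m)$ total space, and also in $O(\log r\cdot\log_s n)$ rounds with $\tO(N^3)$ total space.
\end{theorem}

Our main algorithm keeps the total space near-linear and uses far fewer rounds than power iteration.

\begin{theorem}\label{thm:hubs}
For every constant $\beta>0$ there is a constant $c=c(\beta,\varepsilon)>0$ with the following property. Assume~\eqref{eq:cond}, and let $j\ge2$ be an integer with
\[
d\,\theta^{2^j}\ge d^{\beta}\qquad\text{and}\qquad 2^j\le c\log d.
\]
Then the clusters can be recovered in the $s$-space MPC model in $O(j\,r^{1/j}\log_s n)$ rounds with $\tO(m)$ total space. The hidden constants do not depend on $j$.
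\end{theorem}

Under the corresponding condition for $j=1$, the term $\log_s n$ can be made additive.

\begin{theorem}\label{thm:additive}
Assume~\eqref{eq:cond} and $d\theta^2\ge d^\beta$ for a constant $\beta>0$. Then the clusters can be recovered in the $s$-space MPC model in $O(r+\log_s n)$ rounds with $\tO(m)$ total space, and also in $O(\log r+\log_s n)$ rounds with $\tO(m\,n^{1/\log r})$ total space.
\end{theorem}

Our lower bound concerns graphs drawn from the SBM itself, and it makes no structural assumption on the algorithm. The conjecture it uses is stated in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:lower}
Fix $\delta\in(0,1)$. Let $k,p,q,\rho$ be functions of $n$ with $2\le k\le n$, $p\le3/4$, $2\le n(p-q)\le n^{1/\rho}$ and $\rho\to\infty$. Under the one-versus-two-cycles conjecture, no MPC algorithm with $s\le n^\delta$ and polynomial total space outputs the hidden partition of SBM$(n,p,q,k)$ with probability at least $0.9$ in $o(\log\rho)$ rounds.
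\end{theorem}

\begin{corollary}\label{cor:tight}
Assume~\eqref{eq:cond}. Let $k$ be fixed, $q/p$ bounded away from $1$, $s=n^\delta$ and $r\to\infty$.
\begin{enumerate}
\item[(i)] The clusters can be recovered in $O(\log r)$ rounds with $m^{1+o(1)}$ total space. Under the conjecture, $o(\log r)$ rounds are impossible with any polynomial total space.
\item[(ii)] With $\tO(m)$ total space, $O(r^{O(1/\log\log d)}\log r)$ rounds suffice. If $\log d\ge(\log n)^{\Omega(1)}$, this is the conditionally optimal $O(\log r)$.
\end{enumerate}
In the logarithmic regime with $\sqrt{a_1}-\sqrt{a_2}>1$, the two upper bounds are $O(\log\log n)$ and $(\log n)^{O(1/\log\log\log n)}$ rounds.
\end{corollary}

One would like $O(\log r)$ rounds and $\tO(m)$ total space simultaneously, for $s=n^\delta$ and all parameters satisfying~\eqref{eq:cond}. We do not prove this. In the logarithmic regime we give up either a factor $n^{o(1)}$ in space or a factor $(\log n)^{o(1)}$ in rounds. When $\Lambda=d^{o(1)}$, our only upper bounds are those of Theorem~\ref{thm:general}, and Theorem~\ref{thm:lower} need not match them.

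\subsection{Our Techniques}

All our algorithms apply a \emph{filter} to a few Gaussian vectors. A filter is a random matrix that is close in mean square to the projection onto the $k-1$ informative eigenvectors. We show that this weak guarantee suffices for exact recovery under~\eqref{eq:cond}. A polynomial of degree $O(r)$ in the centered adjacency matrix is a filter, which gives Theorems~\ref{thm:general} and~\ref{thm:additive}.

For Theorem~\ref{thm:hubs} we replace a long power of the random walk matrix by an unbiased estimate that factors through a sparse set of \emph{hubs}. Each hub stores the endpoints of many walks started from it. The walks of one level take $b$ steps using the estimates of the level below. At level $i$ a hub has about $d^{b^i}$ endpoints, and the estimate stands for $(2b)^i$ steps of the walk. The factor $2$ appears because each step enters a hub and leaves it. One multiplication by the estimate improves the signal-to-noise ratio by about $(d\theta^{2^{i+1}})^{b^i}$.

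These estimates are poor in operator norm, and each one turns part of the signal into noise. We apply them in increasing and then in decreasing order of level. The decreasing half removes that noise. The symmetry of the schedule lets us analyze a Gaussian input by transposition.

For Theorem~\ref{thm:lower} we rewire the breadth-first layers around many vertices of a random graph according to given permutations. The rewiring preserves the SBM distribution exactly, and the clusters of the new graph reveal the product of the permutations.

\subsection{Related Work}

The algorithm of~\cite{LPZ} implements the power iteration of Mukherjee and Zhang~\cite{MZ}. For two clusters in the logarithmic regime, Wang, Zhou and So~\cite{WZS} reach the threshold by power iterations in sequential time $O(n\log^2n/\log\log n)$. This corresponds to $O(\log n/\log\log n)=O(r)$ matrix-vector products. Clustering by polynomial filters of random vectors appears in~\cite{TPGV}. Splitting the graph to gain independence is standard~\cite{Vu,CRV}, and so is a final majority vote~\cite{ABH,MNS}. Theorem~\ref{thm:additive} uses graph exponentiation~\cite{LW}, written with the rotation maps of~\cite{RVW}.

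Assadi, Sun and Weinstein~\cite{ASW} find well-connected components in $O(\log\log n)$ rounds, which corresponds to the noiseless case $q=0$. Random walks can be generated quickly by stitching~\cite{LMOS}, and sampled hubs go back to~\cite{UY}. The closest relative of our hierarchy is the spanner algorithm of Biswas et al.~\cite{BDGMN}, which alternates growth and contraction and also loses a factor of about $2$ in length per level. Our contribution is an unbiased, linear-algebraic hierarchy of this kind, together with the analysis that extracts an exponentially small signal from it.

Conditional MPC lower bounds that use a fast algorithm to speed up the cycle problem appear in~\cite{BDELM,GKU,ABJLMZ}, for worst-case inputs. We follow that general plan. The new step is the rewiring that makes each instance an exact sample from the SBM.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $\one_S$ for the indicator vector of $S$, $\e_v$ for a basis vector, and $J$ for the all-ones matrix. Throughout, $n$ is large, $\log_s n$ means $\max\{1,\log_s n\}$, and constants may depend on $\varepsilon,\beta,\delta$.

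We have $\frac{(p-q)^2}{4p}\le(\sqrt p-\sqrt q)^2\le\cI\le-\log(1-p)\le2p$ for $p\le 3/4$. Hence~\eqref{eq:cond} implies
\[
d\ge np\ge\max\{\tfrac12\log n,\;C_0^2k\},\qquad k\le n,\qquad C_0^2\le\Lambda\le\min\{n,d\}.
\]
In particular $m=\Theta(Nd)$ with probability $1-O(n^{-1})$, and then $Nk=O(m)$.

\bigskip
\noindent\textbf{Concentration bounds}~~Besides the Chernoff and Efron--Stein inequalities, we use two results.

\begin{lemma}[{\cite[Corollary 3.12 and Remark 3.13]{BvH}}]\label{lem:bvh}
Let $Z$ be a symmetric $N\times N$ matrix whose entries on and above the diagonal are independent, centered and in $[-1,1]$. If the variances in each row sum to at most $d$, then $\Pr[\|Z\|\ge C\sqrt d+t]\le Ne^{-t^2/C}$ for all $t\ge0$, where $C$ is an absolute constant.
\end{lemma}

\begin{lemma}[\cite{KV}]\label{lem:kv}
Let $F$ be a multilinear polynomial of constant degree $a$, with nonnegative coefficients, in $M$ independent Bernoulli variables. Let $E_1$ be the largest expectation of a partial derivative of $F$ of order at least one, and $E_0=\max\{\E F,E_1\}$. Then $\Pr[|F-\E F|>C_a\sqrt{E_0E_1}\,t^a]=O(M^{a-1}e^{-t})$ for $t>1$.
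\end{lemma}

\noindent\textbf{The MPC model}~~A word has $O(\log n)$ bits. In a round, each machine computes locally and then sends and receives $O(s)$ words. Sorting, prefix sums and batched searches in sorted lists, on $n^{O(1)}$ items, take $O(\log_s n)$ rounds and near-linear total space~\cite{GSZ}. So do copying, grouping and summing by key, which reduce to them. We call these \emph{basic operations}.

Real numbers are stored in floating point with $O(\log n)$ bits. In each algorithm we check that rounding errors are amplified by at most $n^{O(1)}$. They can then be made smaller than any fixed power of $1/n$, which is negligible in the tests of Section~\ref{sec:round}.

\bigskip
\noindent\textbf{The one-versus-two-cycles conjecture}~~For every constant $\delta<1$, no MPC algorithm with local memory $O(n^\delta)$ and polynomial total space distinguishes an $n$-cycle from two $(n/2)$-cycles with high probability in $o(\log n)$ rounds. See~\cite{GKU,NS}.

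\section{Implementing Basic Matrix Operations in the $s$-space MPC Model}

\noindent\textbf{\textsc{Powers}}~~The first operation applies many powers of a sparse matrix to a vector. It sorts only at the start.

\begin{lemma}\label{lem:powers}
Let $A$ be the adjacency matrix of a graph with at most $N$ vertices and degrees at most $\Delta$, where $\Delta\ge2$. Let $\ell$ be a power of two and $R$ an integer with $\Delta^{R+\ell}=n^{O(1)}$. For a vector $g$, all of $Ag,\dots,A^Rg$ can be computed in $O(\log\ell+R/\ell+\log_s n)$ rounds with $\tO(N\Delta^\ell)$ total space.
\end{lemma}

\begin{proof}
Sort the edges, and add dummy loops so that every vertex has exactly $\Delta$ numbered ports. A walk of length $a$ is a pair $(v,\mathbf i)$ with $\mathbf i\in[\Delta]^a$. At address $(v,\mathbf i)$, the table $\Rot_a$ stores the reversed walk $(w,\mathbf j)$ and a bit saying whether the walk avoids the dummy loops. Reversal permutes the addresses.

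To build $\Rot_{2a}$, make $\Delta^a$ copies of $\Rot_a$ along fixed $s$-ary trees, in $O(1+a\log_s\Delta)$ rounds. Address $(v,\mathbf i\mathbf i')$ reads $(w,\mathbf j)=\Rot_a(v,\mathbf i)$ from copy $\mathbf i'$. It then reads $(w',\mathbf j')=\Rot_a(w,\mathbf i')$ from copy $\mathbf j$, and stores $(w',\mathbf j'\mathbf j)$ with the product of the two bits. In each of the two reads, every cell of every copy is accessed once, so the reads take $O(1)$ rounds.

To compute $A^ax$, broadcast $x_v$ to the addresses $(v,\mathbf i)$, forward it to the reversed walk if the bit is set, and sum at each vertex. This also takes $O(1+a\log_s\Delta)$ rounds. We compute $A^\ell g,A^{2\ell}g,\dots$ one after another. Then, for $a=\ell/2,\ell/4,\dots,1$, we apply $A^a$ in parallel to $g$ and all vectors obtained so far, using $O(R+\ell)=O(\log n)$ copies of the table. The terms involving $\log_s\Delta$ sum to $O((R+\ell)\log_s\Delta)=O(\log_s n)$.
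\end{proof}

\noindent\textbf{\textsc{HubStep}}~~A matrix is in \emph{hub form} if it is stored as $K=\sum_c w_c{w'_c}^{\!\top}$ with nonnegative vectors $w_c,w'_c$. Its \emph{size} is the total number of nonzero entries of these vectors.

A \emph{$K$-step} replaces a collection of particles on the vertices by their children, as follows. Let $\kappa_v=\lceil\|K\e_v\|_1\rceil$. A particle at $v$ makes $\kappa_v$ trials. Each trial produces a child at $u$ with probability $K_{uv}/\kappa_v$, and no child with the remaining probability. All trials are independent, and a child inherits any tag of its parent.

\begin{lemma}\label{lem:step}
Let $Z$ and $Z'$ be the vectors of particle counts before and after a $K$-step, with $K$ and $Z$ fixed. Then $\E Z'=KZ$, and for every matrix $F$,
\[
\E\|F(Z'-KZ)\|^2\le\sum_u(KZ)_u\|F\e_u\|^2.
\]
If $K$ is in hub form, a product $Kx$ and a $K$-step each take $O(\log_s n)$ rounds. The total space is near-linear in $N$, the size of $K$ and the numbers of particles and trials.
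\end{lemma}

\begin{proof}
The mean is immediate. The variance of a sum of independent trials is at most the sum of their second moments, which gives the inequality. The product $Kx$ takes two summations by key. A trial at $v$ that produces a child first picks $c$ with probability proportional to $w'_c(v)\|w_c\|_1$, and then picks $u$ with probability proportional to $w_c(u)$. Each choice is a search for a uniform random number in a list of prefix sums.
\end{proof}

\section{Recovering the Clusters from a Filter}\label{sec:round}

Let $\gamma=\gamma(\varepsilon)\le10^{-3}$ be the constant fixed in Lemma~\ref{lem:vote}. The constant $C_0$ is chosen large in terms of $\gamma$. Put each vertex into a set $U$ independently with probability $\gamma$, and write $U_i=U\cap V_i$, $N_0=|U|$ and $\bar U=V\setminus U$. From now on $A$ is the adjacency matrix of $G[U]$, and
\[
\bar A=qJ+(p-q)\sum_i\one_{U_i}\one_{U_i}^\top,\qquad E=A-\bar A,\qquad Q=I-\frac{J}{N_0},\qquad B=QAQ.
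\]
Let $\lambda=\gamma n(p-q)=\gamma\sqrt{d\Lambda}$. Let $\Psi$ be the projection onto the top $k-1$ eigenvectors of $B$. Let $\mathcal C$ be the $(k-1)$-dimensional space of vectors that are constant on each $U_i$ and orthogonal to $\one$.

\begin{lemma}\label{lem:spec}
There is an absolute constant $C_1$ such that, with probability $1-O(n^{-1})$, we have $|U_i|=\gamma n(1\pm n^{-1/2}\log n)$ for all $i$, all degrees are at most $\Delta:=\lceil C_1d\rceil$, and $\|E\|\le C_1\sqrt d$. In that case:
\begin{enumerate}
\item[(a)] the top $k-1$ eigenvalues of $B/\lambda$ are within $\Lambda^{-1/3}$ of $1$, and the others are within $\Lambda^{-1/3}$ of $0$;
\item[(b)] $\|B(I-\Psi)\|\le C_1\sqrt d$;
\item[(c)] $\|y-\Psi y\|\le2\Lambda^{-1/3}\|y\|$ for all $y\in\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions follow from the Chernoff bound and Lemma~\ref{lem:bvh}, since $d\ge\frac12\log n$ and $\bar A=\E[A\mid U]+pI$. Let $\Pi$ be the projection onto $\mathcal C$. The matrix $Q\bar AQ$ is positive semidefinite of rank $k-1$, and is within $\lambda n^{-1/2}\log n$ of $\lambda\Pi$. As $C_0^2\le\Lambda\le n$,
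\[
\|B/\lambda-\Pi\|\le n^{-1/2}\log n+\frac{C_1}{\gamma\sqrt\Lambda}\le\Lambda^{-1/3}.
\]
Weyl's inequality gives (a) and (b). For (c), note that $\|(B/\lambda-I)y\|\le\Lambda^{-1/3}\|y\|$, while the eigenvalues of $B/\lambda-I$ on the kernel of $\Psi$ have modulus at least $1/2$.
\end{proof}

We condition on $U$ and $G[U]$ satisfying Lemma~\ref{lem:spec}. A \emph{signal vector} is a unit vector in the range of $\Psi$.

\begin{definition}[filter]
A random matrix $X$, generated from $G[U]$ and fresh randomness, is a \emph{filter} if
\[
\E\|X-\Psi\|_F^2=o(k)\qquad\text{and}\qquad\E\|Xz-z\|^2=o(1)\ \text{ uniformly over signal vectors }z.
\]
A procedure \emph{samples} the filter if, except with probability $o(1)$, it outputs a positive multiple of $Xg$, where $g$ is an independent standard Gaussian vector.
\end{definition}

\begin{theorem}\label{thm:round}
Assume~\eqref{eq:cond}. Suppose that, with probability $1-O(n^{-1})$ over $U$ and $G[U]$, a filter can be sampled in $t$ rounds with total space $\mathcal S$. Then the clusters can be recovered in $t+O(\log_s n)$ rounds with $\tO(m+\mathcal S)$ total space.
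\end{theorem}

\subsection{A Sequential Algorithm Based on Comparing Filtered Neighborhoods}

For $v\in\bar U$, let $a_v\in\{0,1\}^U$ indicate the neighbors of $v$ in $U$. Put $\sigma=(p-q)\sqrt{2\gamma n}$, $\nu=\lceil\log^2n\rceil$ and $n'=\lceil(1-3\gamma)n\rceil$.

\begin{center}
\fbox{\begin{minipage}{0.94\linewidth}
\textsc{Cluster}:
\begin{enumerate}
\item[(I)] Draw $\nu$ independent samples of the filter. A sample $x$ \emph{separates} $v,w\in\bar U$ if $|(a_v-a_w)^\top x|>\sigma\|x\|/(100\sqrt k)$. Call $v$ and $w$ \emph{close} if fewer than half of the samples separate them.
\item[(II)] Put each vertex of $\bar U$ into $S$ with probability $\nu/n$. For $w\in S$, let $F_w$ be the set of vertices of $S$ close to $w$. Call $F_w$ \emph{dense} if $|F_w|\le1.02\nu$ and at least $0.98\nu^2$ pairs in $F_w\times F_w$ are close.
\item[(III)] Keep a dense $F_w$ unless it shares more than $\nu/2$ vertices with a dense $F_{w'}$ such that $w'$ has a smaller ID.
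\item[(IV)] For each kept set, collect the vertices of $\bar U$ that are close to more than $\nu/2$ members of this set and of no other kept set. Trim each collection to $n'$ vertices, and call the results $\hat V_1,\hat V_2,\dots$
\item[(V)] Give each $v\in\bar U$ the label $i$ for which it has most neighbors in $\hat V_i$. Then label each $v\in U$ in the same way, using the $n'$ vertices of smallest ID in each label class of $\bar U$.
\end{enumerate}
\end{minipage}}
\end{center}

\subsubsection{Analysis of \textsc{Cluster}}

For $v\in V_i\cap\bar U$ write $a_v=q\one+(p-q)\one_{U_i}+\xi_v$. The coordinates of all the $\xi_v$ are independent and centered, with variance at most $p$. For $i\ne l$ let $y_{il}=(\one_{U_i}-\one_{U_l})/\sqrt{2\gamma n}$. This vector is within $o(1)$ of a unit vector of $\mathcal C$. By Lemma~\ref{lem:spec}(c) there are signal vectors $z_{il}=-z_{li}$ with $\|z_{il}-y_{il}\|\le0.01$.

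Let $\eta=10^{-9}$. Say that $v\in V_i\cap\bar U$ is \emph{good} if $\E_X\|X^\top\xi_v\|^2\le\eta\sigma^2$. Say that it \emph{leans to} $l\ne i$ if $\E_X(\xi_v^\top Xz_{il})^2>\eta\sigma^2$. A good vertex leans nowhere.

We have $\E\|X\|_F^2\le2k$, $\E\|Xz_{il}\|^2\le2$ and $\sigma^2\ge2\gamma C_0^2kp$. By Markov's inequality, $v$ fails to be good with probability at most $2kp/(\eta\sigma^2)\le\gamma$, and it leans to a given $l$ with probability at most $\gamma/k$. These events are independent for different $v$. So with probability $1-O(n^{-1})$, for every $i$,
\begin{equation}\label{eq:good}
V_i\text{ contains at least $n'$ good vertices, and at most $2\gamma n$ vertices lean to $i$.}
\end{equation}

\begin{lemma}\label{lem:close}
With probability $1-O(n^{-1})$, any two good vertices of the same cluster are close, and whenever $v\in V_i$ and $w\in V_l$ are close with $i\ne l$, either $v$ leans to $l$ or $w$ leans to $i$.
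\end{lemma}

\begin{proof}
Fix the vectors $\xi_v$. The test is scale invariant, so at a cost of $o(1)$ in probability we may take a sample to be $x=Xg$.

Let $v,w$ be good and in the same cluster. Then $\E((a_v-a_w)^\top x)^2\le4\eta\sigma^2$, so $|(a_v-a_w)^\top x|>\sigma/2000$ has probability at most $0.016$. The variable $\|\Psi g\|^2$ is $\chi^2$ with $k-1\ge k/2$ degrees of freedom, so $\Pr[\|\Psi g\|\le\sqrt k/10]\le\sqrt{e/50}<1/4$. Since $\E\|x-\Psi g\|^2=o(k)$, we have $\|x\|\ge\sqrt k/20$ with probability at least $3/4-o(1)$. Thus $x$ separates $v,w$ with probability at most $1/3$.

Now let $v\in V_i$ and $w\in V_l$, neither leaning to the cluster of the other, and put $z=z_{il}$. Here $a_v-a_w=\sigma y_{il}+\xi_v-\xi_w$. With probability at least $1-200\eta-o(1)$ we have $\|Xz-z\|\le0.01$ and $|\xi_v^\top Xz|,|\xi_w^\top Xz|\le\sigma/10$. Then $\|X^\top(a_v-a_w)\|\ge(a_v-a_w)^\top Xz\ge\sigma/2$. Given such an $X$, the Gaussian $(a_v-a_w)^\top Xg$ has modulus at most $\sigma/20$ with probability at most $0.08$. Also $\Pr[\|x\|>5\sqrt k]\le0.08$. Thus $x$ separates $v,w$ with probability at least $2/3$.

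A Chernoff bound over the $\nu$ samples and a union bound over the pairs finish the proof.
\end{proof}

\begin{lemma}\label{lem:almost}
With probability $1-O(n^{-1})$, step (IV) produces $k$ disjoint sets of size $n'$ which, after renumbering, satisfy $|\hat V_i\setminus V_i|\le2\gamma n$.
\end{lemma}

\begin{proof}
By~\eqref{eq:good} and the Chernoff bound we may assume, for every $i$, that $S\cap V_i$ has at most $1.01\nu$ vertices, that at least $0.99\nu$ of them are good, and that at most $0.01\nu$ vertices of $S$ lean to $i$. We also assume the conclusion of Lemma~\ref{lem:close}.

If $w\in S\cap V_i$ is good, then $F_w$ contains all good vertices of $S\cap V_i$, and its members outside $V_i$ lean to $i$. So $F_w$ is dense.

Conversely, let $F$ be any dense set. At most $2\cdot1.02\nu\cdot0.01\nu$ of its close pairs join different clusters. Hence $\sum_i|F\cap V_i|^2\ge0.959\nu^2$, and $|F\cap V_i|\ge0.94\nu$ for some $i$, which we call the type of $F$. So $F$ consists of at least $0.92\nu$ good vertices of $V_i$ and at most $0.1\nu$ other vertices. Two dense sets of the same type share at least $0.83\nu$ vertices, and two of different types share at most $0.2\nu$. Step (III) therefore keeps exactly one set of each type.

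A good vertex of $V_i$ is close to at least $0.92\nu$ members of the kept set of type $i$, and to at most $0.1\nu$ members of any other. So it is collected for type $i$. A vertex outside $V_i$ that is collected for type $i$ is close to a good vertex of $V_i$, so it leans to $i$. Now apply~\eqref{eq:good}.
\end{proof}

\begin{lemma}\label{lem:vote}
If $\gamma=\gamma(\varepsilon)$ is small enough, \textsc{Cluster} recovers the clusters.
\end{lemma}

\begin{proof}
The sets $\hat V_i$ are independent of the edges inside $\bar U$. Fix them as in Lemma~\ref{lem:almost}. Let
\[
\phi(t)=-\log\big[(1-q+qe^t)(1-p+pe^{-t})\big],\qquad t^*=\tfrac12\log\tfrac{p(1-q)}{q(1-p)},
\]
so that $\phi(t^*)=\cI$. For a constant $\tau\ge2$ put $t=\min\{t^*,\tau\}$. We claim that
\[
\phi(t)\ge(1-64e^{-\tau})\cI\qquad\text{and}\qquad(p-q)(e^t-1)\le8e^\tau\cI.
\]
If $t^*>\tau$, then $q\le p/2$, so $\cI\ge p/16$, and $\phi(\tau)\ge\cI-4pe^{-\tau}$. This gives the first inequality. For the second it suffices that $e^t-1\le2e^\tau(p-q)/p$. This is clear if $q\le p/2$, and otherwise $e^t-1\le e^{2t^*}-1\le8(p-q)/p$.

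Take $v\in V_i\cap\bar U$ and $l\ne i$. Let $Y$ be the number of neighbors of $v$ in $\hat V_l$ minus the number in $\hat V_i$. If both sets were free of errors and avoided $v$, we would have $\E e^{tY}=e^{-n'\phi(t)}$. Each member of $\hat V_i\setminus V_i$ multiplies this by at most $1+4(p-q)(e^t-1)$. Each member of $\hat V_l\cap V_i$ multiplies it by at most $1+(p-q)(e^t-1)$. The presence of $v$ itself costs a factor of at most $4$. Therefore
\[
\Pr[Y\ge0]\le4\exp\Big(-n\cI\big[(1-3\gamma)(1-64e^{-\tau})-80\gamma e^\tau\big]\Big).
\]
Choose $\tau$ and then $\gamma$ so that the bracket is at least $(1+2\varepsilon/3)/(1+\varepsilon)$. If $k\le\log^2n$, a union bound over the at most $Nk$ pairs $(v,l)$ gives $O(n^{-\varepsilon/2})$. If $k>\log^2n$, then $n\cI\ge C_0^2k/4\ge\log^2n$, and the union bound gives $O(n^{-1})$.

If all labels in $\bar U$ are correct, the sets used to label $U$ are determined by $U$ and the hidden partition. The same estimate applies to these fixed sets, without conditioning on any edges.
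\end{proof}

\subsection{Implementation in the $s$-space MPC Model}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:round}}]
Draw the $\nu$ samples in parallel. Computing all $a_v^\top x$ takes $\tO(m)$ space. Closeness is needed only for the $\tO(Nk)=\tO(m)$ pairs in $\bar U\times S$. Steps (II) and (III) discard the sets with more than $1.02\nu$ members and then handle $\tO(k^2)$ items. Steps (IV) and (V) are summations by key over the close pairs and over the edges. All of this is a constant number of basic operations. Correctness is Lemma~\ref{lem:vote}.
\end{proof}

\section{The Algorithm Based on Polynomial Filters}

\subsection{A Sequential Filter}

A plain power of $B/\lambda$ would stretch the signal directions unequally. We use a polynomial that is flat at both $0$ and $1$:
\[
f(x)=\sum_{i=R+1}^{2R+1}\binom{2R+1}{i}x^i(1-x)^{2R+1-i},\qquad R=\lceil6\log_\Lambda N\rceil=O(r).
\]

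\begin{lemma}\label{lem:poly}
The matrix $f(B/\lambda)$ is a filter.
\end{lemma}

\begin{proof}
For $|x|\le\Lambda^{-1/3}$ we have $|f(x)|\le(8\Lambda^{-1/3})^R\le\Lambda^{-R/6}\le1/N$. Also $f(1-x)=1-f(x)$. By Lemma~\ref{lem:spec}(a), $\|f(B/\lambda)-\Psi\|\le1/N$, which implies both filter conditions.
\end{proof}

\subsection{The MPC Algorithms}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
Multiplying a vector by $B=QAQ$ takes a constant number of basic operations on $O(m)$ items. So the vectors $(B/\lambda)^ag$ for $a\le2R+1$, and hence $f(B/\lambda)g$, take $O(r\log_s n)$ rounds and $\tO(m)$ space. With $\tO(N^3)$ space, a matrix product is a summation by key. Repeated squaring then gives all these vectors in $O(\log r\cdot\log_s n)$ rounds. Since $\|B/\lambda\|\le2$ and the coefficients of $f$ are $2^{O(R)}$, rounding errors grow by $2^{O(R)}=n^{O(1)}$. Apply Lemma~\ref{lem:poly} and Theorem~\ref{thm:round}.
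\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:additive}}]
Now $R=O(\log_\Delta n)$. Use Lemma~\ref{lem:powers} to compute $A^ag$ and $A^a\one$ for all $a\le2R+1$. Each application of $Q$ subtracts a multiple of $\one$, so
\[
B^aQg=A^ag-\sum_{i=0}^ac_iA^{a-i}\one
\]
for scalars $c_0,c_1,\dots$. They are determined in turn by $\one^\top B^aQg=0$, from the $O(R)=o(\log n)$ numbers $\one^\top A^ag$ and $\one^\top A^a\one$. One machine finds them, and $f(B/\lambda)g$ follows in $O(\log_s n)$ more rounds. Rounding errors grow by $\Delta^{O(R)}=n^{O(1)}$.

Taking $\ell=1$ gives the first bound. For the second, let $\ell$ be the largest power of two with $\Delta^{\ell-1}\le n^{1/\log r}$. Then $\ell=O(\log_\Delta n)=O(r)$, $R/\ell=O(\log r)$ and $N\Delta^\ell=O(mn^{1/\log r})$. Apply Theorem~\ref{thm:round}.
\end{proof}

\section{The Algorithm Based on Hubs}

In this section we assume the hypotheses of Theorem~\ref{thm:hubs}. Since $j\ge2$, we have $d\theta^4\ge1$, and so $\sqrt d\le\Lambda\le d$. Put $\rho=\log_d n$ and $b=\lceil\rho^{1/j}\rceil$. Then $\rho\le r\le1+2\rho$ and $b=O(r^{1/j})$.

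If $b>\rho/100$, Theorem~\ref{thm:general} already gives the claim. So assume $b\le\rho/100$, which forces $b\ge2$ and $d\le n^{1/200}$. Let
\[
D_i=d^{\,b^i},\qquad L_i=(2b)^i,
\]
and let $h$ be the largest $i\le j-1$ with $D_i\le n^{1/100}$. Since $D_1\le n^{1/100}$ and $D_j\ge n$, we have $h\ge1$ and
\begin{equation}\label{eq:top}
D_h\le n^{1/100}\le D_{h+1}.
\end{equation}

\subsection{Two Properties of the Signal Space}

Let $\Phi=\Psi+J/N_0$. This is a projection, because $B\one=0$. First, no vertex carries much of its range.

\begin{lemma}\label{lem:deloc}
$\|\Phi\e_v\|^2\le n^{-1/10}$ for all $v\in U$.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor\frac14\log_\Delta n\rfloor$, so that $n^{0.24}\le\Delta^\ell\le n^{1/4}$. For every $x$,
\[
\|(B-A)x\|\le2\Delta\|x\|_1/\sqrt{N_0},\qquad\|(A-E)x\|\le\sqrt{pd}\,\|x\|_1\le d\|x\|_1/\sqrt n.
\]
Moreover $\|A^a\e_v\|_1\le\Delta^a$ and $\|B\|,\|E\|\le\Delta$. Apply the identity $Z^\ell-A^\ell=\sum_{a<\ell}Z^{\ell-1-a}(Z-A)A^a$ with $Z=B$ and with $Z=E$. It gives $\|(B^\ell-E^\ell)\e_v\|=O(\ell\Delta^\ell/\sqrt n)=o(1)$, and so $\|B^\ell\e_v\|\le2(C_1\sqrt d)^\ell$.

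The eigenvalues of $B$ on the range of $\Psi$ are at least $\lambda/2\ge\gamma d^{3/4}/2$. Hence
\[
\|\Psi\e_v\|^2\le(2/\lambda)^{2\ell}\|B^\ell\e_v\|^2\le4\big(O(d^{-1/2})\big)^\ell\le n^{-0.12+o(1)}.
\]
Finally, $\|\Phi\e_v\|^2=\|\Psi\e_v\|^2+1/N_0$.
\end{proof}

Second, the signal eigenvalues are so close to each other that a plain power treats them alike.

\begin{lemma}\label{lem:rigid}
With probability $1-O(n^{-1})$ over $U$ and $G[U]$, the ratio of any two of the top $k-1$ eigenvalues of $B$ is $1+O(\log^{-3}n)$.
\end{lemma}

\begin{proof}
If $\Lambda\ge\log^9n$, this is Lemma~\ref{lem:spec}(a). Otherwise $k\le d\le\Lambda^2=\tO(1)$, and so $Np=\tO(1)$. Call a $k\times k$ matrix \emph{uniform} if it is within $\tO(n^{-1/2})$ of $\alpha I+\alpha'J$ for some $|\alpha|,|\alpha'|=\tO(1)$. Sums and products of a bounded number of uniform matrices are uniform. Fix $U$ with sizes as in Lemma~\ref{lem:spec}, and let $Y$ have columns $\one_{U_i}/\sqrt{|U_i|}$.

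We first show that $Y^\top A^aY$ is uniform for $1\le a\le13$. The number of walks of length $a$ from $U_i$ to $U_l$ is a multilinear polynomial in the edge indicators, with nonnegative coefficients and mean $\tO(n)$. If a walk contains a given nonempty set of edges, then by connectivity it has at least as many further edges as further vertices. So every partial derivative of positive order has expectation $\tO(1)$. By Lemma~\ref{lem:kv}, with probability $1-O(n^{-1})$ all these counts are within $\tO(\sqrt n)$ of their means.

Each mean is a sum over the shapes of the walk and the clusters of its vertices. Each term is a product of edge probabilities and at most $a+1$ factors of the form $|U_{i'}|-O(1)$. Replacing these factors by $\gamma n$ causes a relative change of $\tO(n^{-1/2})$, after which the mean depends only on whether $i=l$. So $Y^\top A^aY$ is uniform.

Let $\omega_i=\sqrt{|U_i|/N_0}$. Then $Q=I-Y\omega\omega^\top Y^\top$, and $\omega\omega^\top$ is within $\tO(n^{-1/2})$ of $J/k$. Expanding $(QAQ)^a$ shows that $Y^\top B^aY$ is uniform too. Let $\alpha_a$ be its coefficient of $I$.

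Take a signal vector $z$ with $Bz=\mu z$. By Lemma~\ref{lem:spec}(c) there is $y\in\mathcal C$ with $\Psi y=z$ and $1\le\|y\|\le2$. Its coordinates in the basis $Y$ are orthogonal to $\omega$. Using Lemma~\ref{lem:spec}(b),
\[
\alpha_a\|y\|^2=y^\top B^ay+o(1)=\mu^a+O(d^{a/2})=\mu^a\big(1+O(\Lambda^{-a/2})\big).
\]
Dividing the cases $a=13$ and $a=12$ gives $\mu=(\alpha_{13}/\alpha_{12})(1+O(\Lambda^{-6}))$. The ratio $\alpha_{13}/\alpha_{12}$ does not depend on $z$, and $\Lambda^6\ge d^3=\Omega(\log^3n)$.
\end{proof}

From here on we fix $G[U]$ satisfying Lemmas~\ref{lem:spec} and~\ref{lem:rigid}. Expectations are over the randomness of the algorithm.

\subsection{A Sequential Algorithm Based on Hubs}

Let $\mathbf u=\Delta\one-A\one\ge0$, let $\bar u$ be the average of its entries, and define
\[
P=\frac1{\Delta+\bar u}\Big(A+\frac{\mathbf u\one^\top+\one\mathbf u^\top}{N_0}\Big).
\]
This matrix is symmetric and doubly stochastic, so $P=J/N_0+B/(\Delta+\bar u)$. It commutes with $\Phi$, and $\|P(I-\Phi)\|^2\le1/d$. It has a hub form of size $O(m)$, since $A=\sum_v(A\e_v)\e_v^\top$.

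Put $t_0=d$, $t_{i+1}=t_i^b/(8\cdot4^i)$ and $\zeta_i=n^{-1/10}D_i^4$. Since $\sum_{l\ge0}(3+2l)2^{-l-1}=5$, we have
\begin{equation}\label{eq:t}
(d/32)^{b^i}\le t_i\le D_i.
\end{equation}

\begin{definition}[shortcut]
A \emph{level-$i$ shortcut} is a random nonnegative matrix $K$ such that $K^\top$ has the same distribution as $K$, $\E K=P^{L_i}$, and for all $x$,
\begin{align}
\E\|Kx\|^2&\le4^i\|\Phi x\|^2+\|x\|^2/t_i,\label{eq:S1}\\
\E\|\Phi(K-P^{L_i})x\|^2&\le\zeta_i\|x\|^2.\label{eq:S2}
\end{align}
\end{definition}

The matrix $P$ is a level-$0$ shortcut. Higher levels are built as follows.

\begin{center}
\fbox{\begin{minipage}{0.94\linewidth}
\textsc{NextLevel}$(i)$: let $T=t_i^b$, $M=4^i$ and $\pi=7M/T$.
\begin{enumerate}
\item[(I)] Take independent level-$i$ shortcuts $K_1,\dots,K_b,K'_1,\dots,K'_b$. Make each vertex of $U$ a hub independently with probability $\pi$.
\item[(II)] Put $\lceil bT\rceil$ particles tagged $c$ on each hub $c$. Perform a $K_1$-step, then a $K_2$-step, and so on up to $K_b$. Let $w_c$ be the final count vector of the particles tagged $c$, divided by $\lceil bT\rceil$.
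\item[(III)] Obtain $w'_c$ independently in the same way from $K'_1,\dots,K'_b$.
\item[(IV)] Return $K^+=\pi^{-1}\sum_{\text{hubs }c}w_c{w'_c}^{\!\top}$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:next}
For $0\le i<h$, the matrix $K^+$ is a level-$(i+1)$ shortcut.
\end{lemma}

\begin{proof}
Write $L,t,\zeta$ for $L_i,t_i,\zeta_i$, and let $x$ be a unit vector. By~\eqref{eq:top}, \eqref{eq:t} and $d\to\infty$, we have $20bM\le T\le D_{i+1}$ and $\zeta T^3\le n^{-1/10}D_{i+1}^5\le1$. In particular $\pi\le1$ and $16bM^2\zeta\le1/T$.

\medskip\noindent\emph{Products.} Let $x_a$ be the result of applying $a\le2b$ independent level-$i$ shortcuts to $x$. Put $\cN_a=\E\|x_a\|^2$ and $\cV_a=\E\|\Phi(x_a-P^{aL}x)\|^2$. The fluctuation of each new factor has conditional mean zero, and $P$ is a contraction commuting with $\Phi$. So~\eqref{eq:S1} and~\eqref{eq:S2} give
\[
\cV_{a+1}\le\cV_a+\zeta\cN_a,\qquad\cN_{a+1}\le M(\|\Phi x\|^2+\cV_a)+\cN_a/t.
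\]
By induction, for $0\le a\le2b$,
\begin{equation}\label{eq:P1}
\cN_a\le4M,\qquad\cV_a\le4aM\zeta\le1.
\end{equation}
Unrolling the second recurrence then gives, for $b\le a\le2b$,
\begin{equation}\label{eq:P2}
\cN_a\le2M\|\Phi x\|^2+16bM^2\zeta+t^{-a}\le2M\|\Phi x\|^2+2/T.
\end{equation}

\noindent\emph{Particles.} For the analysis, define $w_c$ and $w'_c$ for every $c\in U$, independently of the choice of hubs. Let $\Gamma=K_b\cdots K_1$ and $\Gamma'=K'_b\cdots K'_1$. Given the shortcuts, $w_c$ has mean $\Gamma\e_c$, and the sampling errors of its $b$ steps are martingale differences. Apply Lemma~\ref{lem:step} to each step. As $K_a\cdots K_1$ is independent of $K_b\cdots K_{a+1}$, we get for every fixed matrix $F$
\[
\E\|Fw_c\|^2\le\E\|F\Gamma\e_c\|^2+\frac1{bT}\sum_{a=1}^b\sum_v(P^{aL})_{vc}\;\E\|FK_b\cdots K_{a+1}\e_v\|^2.
\]
We use this for $F=I$, $F=\Phi$ and $F=x^\top$, summing over $c$ in the last case. Recall that $P^{aL}$ is doubly stochastic, that $\|\Phi\e_v\|^2\le\zeta$ by Lemma~\ref{lem:deloc}, and that transposes of shortcuts are shortcuts. Then~\eqref{eq:P1} and~\eqref{eq:P2} yield
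\begin{align*}
\E\|w_c\|^2&\le2M\zeta+2/T+4M/T\le7M/T=\pi,\\
\E\|\Phi w_c\|^2&\le(1+1/T)(\zeta+4bM\zeta)\le10bM\zeta,\\
\sum_c\E(x^\top w_c)^2&\le\E\|\Gamma^\top x\|^2+4M/T\le2M\|\Phi x\|^2+6M/T.
\end{align*}

\noindent\emph{Hubs.} Given the shortcuts, the contributions of different vertices $c$ to $K^+$ are independent, and their means sum to $\Gamma{\Gamma'}^\top$. This is a product of $2b$ independent level-$i$ shortcuts, so $\E K^+=P^{2bL}$. Since $w_c$ and $w'_c$ are independent,
\[
\E\|F(K^+-\Gamma{\Gamma'}^\top)x\|^2\le\pi^{-1}\sum_c\E\|Fw_c\|^2\;\E(x^\top w'_c)^2.
\]
Take $F=I$ and $F=\Phi$, and add the bounds~\eqref{eq:P2} and~\eqref{eq:P1} for $a=2b$:
\begin{align*}
\E\|K^+x\|^2&\le4M\|\Phi x\|^2+8M/T=4^{i+1}\|\Phi x\|^2+1/t_{i+1},\\
\E\|\Phi(K^+-P^{2bL})x\|^2&\le8bM\zeta+\frac T{7M}\cdot10bM\zeta\cdot8M\le T^2\zeta\le\zeta_{i+1}.
\end{align*}
The last step uses $D_i^2\le D_{i+1}$. Exchanging the two halves of the construction shows that $K^+$ and its transpose have the same distribution.
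\end{proof}

We now assemble the filter. Let $\mu=\|QP\|\le1$, the largest eigenvalue of $P$ on the range of $\Psi$. By Lemma~\ref{lem:spec}(a), $\mu\ge\lambda/(4\Delta)\ge\theta/C_2$ for a constant $C_2>1$. We set $c=\beta/(4\log C_2)$ in Theorem~\ref{thm:hubs}, so that $\mu^{-2^j}\le d^{1-3\beta/4}$.

A \emph{factor} of level $i$ is $\tilde K=\mu^{-L_i}QKQ$, where $K$ is a level-$i$ shortcut built as above. A \emph{block} of level $i$ is a sequence of $\lceil600/\beta\rceil b$ factors of level $i$. Let $X$ be the product of blocks of levels
\[
0,\,1,\,\dots,\,h-1,\,h,\,h-1,\,\dots,\,1,\,0,
\]
with all factors independent.

\begin{lemma}\label{lem:cycle}
The matrix $X$ is a filter.
\end{lemma}

\begin{proof}
For $i\le h\le j-1$ we have $\mu^{-2L_i}=(\mu^{-2^{i+1}})^{b^i}\le D_i^{1-3\beta/4}$. Also $4^i\le D_i^{\beta/4}$, and $t_i\ge D_i^{1-\beta/4}$ by~\eqref{eq:t}. Since $\Phi Q=\Psi$, a factor of level $i$ satisfies
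\begin{equation}\label{eq:factor}
\E\|\tilde Kx\|^2\le D_i\|\Psi x\|^2+D_i^{-\beta/2}\|x\|^2,\qquad
\E\|\Psi(\tilde K-\E\tilde K)x\|^2\le n^{-1/20}\|x\|^2.
\end{equation}
Its mean $(QP/\mu)^{L_i}$ is a contraction commuting with $\Psi$.

\medskip\noindent\emph{The signal fluctuates little.} Apply any run of consecutive factors to a unit vector, and let $x_a$ be the vector after $a$ of them. Put $\cN_a=\E\|x_a\|^2$ and $\cV_a=\E\|\Psi(x_a-\E x_a)\|^2$. By~\eqref{eq:factor}, $\cV_{a+1}\le\cV_a+n^{-1/20}\cN_a$. As long as $\cV_a\le1$, a factor of level $i$ also gives
\begin{equation}\label{eq:rec}
\cN_{a+1}\le2D_i+D_i^{-\beta/2}\cN_a.
\end{equation}
There are $\tO(1)$ factors and $D_h\le n^{1/100}$. By induction, \eqref{eq:rec} holds throughout, and
\begin{equation}\label{eq:run}
\cN_a\le4D_h,\qquad\cV_a\le4aD_hn^{-1/20}=o(1).
\end{equation}

\noindent\emph{The decreasing half removes the noise.} Consider any sequence obeying~\eqref{eq:rec}. A full block of level $i$ multiplies the contribution of its starting value by at most $D_{i+1}^{-300}$, and adds at most $4D_i$. So if it starts at a value of at most $D_{i+1}^{300}$, it ends at most at $5D_i$. The same is true of a partial block that starts at $1$. Since $5D_i\le D_i^{300}$, these bounds pass from each block to the next in the decreasing half. The factors of the last block all equal $QP/\mu$. By~\eqref{eq:factor}, this block multiplies the squared norm of the component in the kernel of $\Psi$ by at most $D_1^{-300}$.

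Now let $z$ be a signal vector, and let $X'$ be the product of any final segment of the factors. If the segment lies within the last block, then $(I-\Psi)X'z=0$. Otherwise, by~\eqref{eq:run} and the previous paragraph, it enters the last block with $\cN_a\le5D_1$. In both cases $\E\|(I-\Psi)X'z\|^2=o(1)$. Moreover $\E X'=(QP/\mu)^L$ with
\begin{equation}\label{eq:length}
L=O\big(b(2b)^h\big)=O\big((2b)^j\big)=O(4^j\rho)=O(\log^2n).
\end{equation}
By Lemma~\ref{lem:rigid}, $\|\E X'z-z\|=O(L\log^{-3}n)=o(1)$. Together with~\eqref{eq:run}, this gives
\begin{equation}\label{eq:suffix}
\E\|X'z-z\|^2=o(1).
\end{equation}
The case $X'=X$ is the second filter condition.

\medskip\noindent\emph{Transposition.} Let $X_a$ be the product of the first $a$ factors. The schedule is a palindrome, and each factor is distributed as its transpose. So $X_a^\top$ is distributed as the product of the last $a$ factors. Summing~\eqref{eq:suffix} over an orthonormal basis of signal vectors gives $\E\|\Psi X_a-\Psi\|_F^2=o(k)$. In particular $\E\|\Psi X_a\|_F^2\le2k$.

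Applying~\eqref{eq:factor} to the columns of $X_a$ now shows that the numbers $\E\|X_a\|_F^2/k$ obey~\eqref{eq:rec}. They start at $N_0/k\le n$, and so never exceed $n$. By~\eqref{eq:top}, $n\le D_{h+1}^{300}$, so the block of level $h$ brings them down to at most $5D_h$. The decreasing half then gives $\E\|(I-\Psi)X\|_F^2=o(k)$ as before. Hence $\E\|X-\Psi\|_F^2=o(k)$.
\end{proof}

\subsection{The MPC Algorithm}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:hubs}}]
A factor of level $i$ needs at most $2L_i$ shortcuts, counting all levels of its recursion. By~\eqref{eq:length}, $X$ needs $O(\log^2n)$ shortcuts in total. We build all shortcuts of one level in parallel, in $b$ successive particle steps. By Lemma~\ref{lem:step}, the construction takes $O(hb\log_s n)$ rounds, and so does applying the $O(hb)$ factors to $g$. This is $O(jr^{1/j}\log_s n)$. We omit the scalars $\mu^{-L_i}$, so the algorithm does not need to know $\mu$.

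Each copy of $P$ has size $O(m)$. The mean of a shortcut is doubly stochastic, so every generation in \textsc{NextLevel}$(i)$ has $\pi N_0\lceil bT\rceil=O(4^ibN)=\tO(N)$ particles in expectation. The expected number of trials in a step, and the expected size of $K^+$, are at most twice this number. We abandon a sample as soon as the total would exceed $\log n$ times this bound on its expectation, which has probability $o(1)$. The total space is then $\tO(m)$.

A rounding error is multiplied by a run of consecutive factors. By~\eqref{eq:run} and Markov's inequality, all such runs have norm $n^{O(1)}$ with probability $1-o(1)$. The theorem follows from Lemma~\ref{lem:cycle} and Theorem~\ref{thm:round}.
\end{proof}

\section{The Lower Bound Based on Rewiring}

We use the notation of Theorem~\ref{thm:lower}. Fix constants $\delta<\alpha<\alpha'<1$. Given an even integer $W$, put $n=\lceil W^{1/\alpha}\rceil$ and $\ell=\lfloor\rho^{1/3}\rfloor$. We show that an exact recovery algorithm can multiply $\ell$ arbitrary permutations of $[W]$.

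\subsection{A Rewiring that Preserves the Distribution}

Let $\chi:V\to[k]$ be a uniformly random balanced coloring. Let $H$ contain each monochromatic pair independently with probability $p'=(p-q)/(1-q)$, so that $2\le np'\le4n^{1/\rho}$. Adding every pair of vertices to $H$ independently with probability $q$ gives SBM$(n,p,q,k)$ with hidden partition $\chi$.

Let $S_i(x)$ be the set of vertices at distance $i$ from $x$ in $H$. The \emph{profile} of $x$ is $(|S_1(x)|,\dots,|S_\ell(x)|)$, and it is \emph{proper} if $S_\ell(x)\ne\emptyset$. Mark each vertex independently with probability $n^{\alpha'-1}$. A \emph{root} is a marked vertex whose ball of radius $\ell$ is disjoint from those of all other marked vertices.

Take the lexicographically first proper profile for which each of the colors $1$ and $2$ has at least $W/2$ roots. If there is none, the selection \emph{fails}. Otherwise choose $(x_1,\dots,x_W)$ uniformly among the tuples of distinct roots with this profile that have $W/2$ entries of each of these two colors.

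\begin{lemma}\label{lem:select}
The selection fails with probability $o(1)$.
\end{lemma}

\begin{proof}
Except with probability $n^{-2}$, all degrees in $H$ are at most some $\Delta'=O(n^{1/\rho}+\log n)$. Since $\rho\to\infty$ and $\rho\le\log_2n$, we have $(\Delta')^{\ell^2}=n^{o(1)}$. So under the degree bound, balls of radius $2\ell$ have size $n^{o(1)}$, and there are $n^{o(1)}$ possible profiles. As $np'\ge2$, a given vertex lies in a component of size $\Omega(n)$ with probability $\Omega(1)$. Hence some fixed proper profile has probability $n^{-o(1)}$.

Consider the number of vertices of color $1$ with this profile. Its mean is $n^{1-o(1)}$. Changing one edge affects only vertices within distance $\ell$ of its ends. By the Efron--Stein inequality the variance is at most $n^2p'\cdot n^{o(1)}=n^{1+o(1)}$. So with probability $1-o(1)$ there are $n^{1-o(1)}$ such vertices, and $n^{\alpha'-o(1)}$ of them are marked. Under the degree bound, the expected number of marked vertices of color $1$ that are not roots is at most $n^{2\alpha'-1+o(1)}$. Thus $n^{\alpha'-o(1)}\ge W/2$ roots remain with probability $1-o(1)$. The same holds for color $2$.
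\end{proof}

Suppose the selection succeeds, and let $\sigma_1,\dots,\sigma_\ell$ be permutations of $[W]$. The sets $S_{i,w}=S_i(x_w)$, for $0\le i\le\ell$ and $w\in[W]$, are disjoint, and $|S_{i,w}|$ depends only on $i$. Order each of them by ID. Define $(\chi',H')$ as follows.
\begin{itemize}
\item Replace each edge between the $a$-th vertex of $S_{i-1,w}$ and a vertex $v\in S_{i,w}$ by an edge between the $a$-th vertex of $S_{i-1,\sigma_i^{-1}(w)}$ and $v$.
\item Call $S_{0,w},\,S_{1,\sigma_1(w)},\,\dots,\,S_{\ell,\sigma_\ell\cdots\sigma_1(w)}$ the \emph{chain} of $w$. Give each chain the color of its last set.
\end{itemize}
If the selection fails, let $(\chi',H')=(\chi,H)$.

\begin{lemma}\label{lem:rewire}
For any fixed $\sigma_1,\dots,\sigma_\ell$, the pair $(\chi',H')$ has the same distribution as $(\chi,H)$.
\end{lemma}

\begin{proof}
Fix the marks, and consider the map $(\chi,H,x_1,\dots,x_W)\mapsto(\chi',H',x_1,\dots,x_W)$ on successful outcomes.

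In $H'$, an edge that meets a set $S_{i,w}$ with $i<\ell$ joins equal or consecutive sets of one chain. Every vertex of $S_{i,w}$ with $i\ge1$ still has a neighbor in the preceding set of its chain. So the chain of $w$ is exactly the sequence of spheres around $x_w$ in $H'$. All edges of $H'$ are monochromatic under $\chi'$, because the last sets keep their colors. For each $i$, half of the sets $S_{i,w}$ have each of the two colors, both before and after. So $\chi'$ is balanced. The number of edges is unchanged, so $(\chi',H')$ and $(\chi,H)$ are equally likely.

The balls of the other marked vertices avoid all the sets $S_{i,w}$, and do not change. Hence the roots and their profiles are unchanged, and so is the number of roots of each color and profile. The tuple $(x_1,\dots,x_W)$ is therefore selected from $(\chi',H')$ with the same probability as from $(\chi,H)$.

Finally, the map is injective. From $H'$ and the tuple we read off the sets $S_{i,w}$, undo the rewiring, and restore $\chi$ from the colors of the last sets. So the map permutes the successful outcomes and preserves their probabilities.
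\end{proof}

\subsection{The Reduction}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
Let $\mathcal A$ be an algorithm as in the theorem that takes $t$ rounds. We use machines with memory $n^\delta=O(W^{\delta/\alpha})$ and polynomial total space, so basic operations take $O(1)$ rounds.

First sample $O(\log^2n)$ independent copies of $\chi$, $H$ and the marks. For each copy, run $\ell$ steps of breadth-first search from all marked vertices and make the selection. This takes $O(\ell)$ rounds in total and does not depend on the input.

Given $\sigma_1,\dots,\sigma_\ell$, we compute $\sigma=\sigma_\ell\cdots\sigma_1$ as follows. Take an unused copy, form $H'$, add each pair with probability $q$, sort the edges, and run $\mathcal A$. By Lemma~\ref{lem:rewire}, $\mathcal A$ returns the partition $\chi'$ with probability at least $0.9$.

If the selection succeeded, let $y_w$ be the first vertex of $S_{\ell,w}$, and record a vote for $(w,w')$ whenever $\mathcal A$ puts $x_w$ and $y_{w'}$ together. We have $\chi'(x_w)=\chi(x_{\sigma(w)})$ and $\chi'(y_{w'})=\chi(x_{w'})$. The vector $(\chi(x_w))_w$ is a uniformly random balanced vector in $\{1,2\}^W$. So $(w,\sigma(w))$ gets a vote with probability at least $0.9-o(1)$, and any other pair with probability at most $0.6$. Use $O(\log n)$ copies in parallel, and accept the pairs that get votes from at least three quarters of them. This finds $\sigma$ with high probability in $t+O(1)$ rounds.

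Now take an instance of the cycle problem on $W/2$ vertices. Let $\tau$ be the permutation of its $W$ directed edges that maps $(u,v)$ to $(v,u')$, where $u'\ne u$ is the other neighbor of $v$. The instance consists of two cycles exactly when $\tau^{W/4}$ is the identity. Horner's rule in base $\lfloor\ell/2\rfloor$ computes this power with $O(\log W/\log\ell)$ successive products of at most $\ell$ permutations each. The total number of rounds is
\[
O\Big(\ell+\frac{(t+1)\log W}{\log\rho}\Big).
\]
Here $\ell=O(\log^{1/3}W)$. If $t=o(\log\rho)$, the total is $o(\log W)$, contradicting the conjecture.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:tight}}]
Here $\theta=\Omega(1)$, so $\Lambda$, $d$ and $n(p-q)$ agree up to constant factors. Part (i) follows from Theorem~\ref{thm:additive} and from Theorem~\ref{thm:lower} with $\rho=\log n/\log(n(p-q))=\Theta(r)$.

For (ii), there is a constant $c'>0$ such that Theorem~\ref{thm:hubs} applies with $\beta=1/2$ whenever $j\ge2$ and $2^j\le c'\log d$. Take $j=\min\{\lfloor\log_2(c'\log d)\rfloor,\,1+\lceil\log r\rceil\}$. Then $jr^{1/j}=O(r^{O(1/\log\log d)}\log r)$. The remaining claims follow from $r=O(\log n)$, and from $d=\Theta(\log n)$ and $r=\Theta(\log n/\log\log n)$ in the logarithmic regime.
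\end{proof}

\end{document}
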